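\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\fillast\scshape}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\renewcommand\labelenumi{(\textit{\roman{enumi}})}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\id}{id}
\newcommand{\D}{\mathscr{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\boi}{\mathbf{i}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
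\newcommand{\dg}[1]{\;\begin{tikzpicture}[baseline=.3cm,x=.4cm,y=.4cm,red]#1\end{tikzpicture}\;}

\title{\bfseries Reducing Rouquier complexes by merging strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maltoni proved that a positive Rouquier complex retracts onto a complex indexed by subwords. We give a short proof, for arbitrary coefficients, in which the projection is explicit: it merges adjacent strands of the same color. An identity on two strands and a triangular $2\times2$ matrix take the place of discrete Morse theory.
\end{abstract}

\section*{Introduction}

Rouquier \cite{Rou} attached to each braid word of a Coxeter system $(W,S)$ a complex in the Hecke category. These complexes govern actions of braid groups on categories, and in type $A$ they compute triply graded link homology \cite{Kho}.

The complex of a word with $n$ letters has $2^n$ Bott--Samelson summands, so computations call for smaller models. For positive words, Maltoni \cite{Mal} constructed one which exists over any coefficient ring, and applied it to extensions between Wakimoto sheaves in \cite{MalWak}. The purpose of this paper is to give a simpler proof of his theorem.

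\subsection{Diagrammatic Hecke category}
We work in the category $\D$ of Elias and Williamson \cite{EW}. It is generated by Frobenius algebra objects $B_s$, for $s\in S$. The multiplication $\mu$ of $B_s$ is drawn as a trivalent vertex and its counit $\eps$ as a dot. The positive Rouquier complex of a word $\uw=s_1\dots s_n$ is
\[
F^\bullet_{\uw}=F_{s_1}\otimes\dots\otimes F_{s_n},
\qquad\text{where}\qquad
F_s=\big(B_s\xrightarrow{\ \eps\ }\un(1)\big).
\]

\subsection{Results}
The complex $F^\bullet_{\uw}$ contains one copy of the Bott--Samelson object $B_{\ux}$ for each occurrence of $\ux$ as a subword of $\uw$. In the reduced complex $R^\bullet_{\uw}$ all these copies are replaced by a single object $C_{\ux}$, which has one strand for each maximal block of equal letters of $\ux$. Its differential is recalled in \S\ref{subs_reduced}. We prove the following (Theorem \ref{thm_main}).

\begin{thm*}[Maltoni]
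For every word $\uw$, the object $R^\bullet_{\uw}$ is a complex and a direct summand of $F^\bullet_{\uw}$, with contractible complement.
\end{thm*}

After a change of signs in $F^\bullet_{\uw}$, the projection sends every copy of $B_{\ux}$ to $C_{\ux}$ by merging the strands of each block.

\begin{exa}
For $\uw=sts$ there are eight subexpressions and seven subwords. The projection adds up the two copies of $B_s$, applies $\mu$ to $B_sB_s$, and is the identity on the five other summands. Its kernel is the complex $B_s(2)\xrightarrow{\sim}B_s(2)$.
\end{exa}

The only earlier proof that we know is that of \cite{Mal}. It splits all Bott--Samelson objects along their repeated letters, labels the pieces by linked 01-sequences, and studies the differential between them. It then constructs a matching, proves that it is acyclic, finds its critical pieces, and computes the reduced differential as a sum over zigzag paths, using a version of the Morse theory of Forman \cite{For} and Sk\"oldberg \cite{Sko}.

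None of these steps is needed here. Merging strands is an associative product on the objects $C_{\ux}$, and the reduced differential obeys a Leibniz rule (Lemma \ref{lem_leibniz}). So the product is a chain map $R^\bullet_{\uw}\otimes F_s\to R^\bullet_{\uw s}$, up to the same change of signs. Together with a tautological map to a contractible complex, it forms a triangular matrix with invertible diagonal (Proposition \ref{pro_step}). Both facts come from one identity on $B_sB_s$ (Lemma \ref{lem_two}), and the theorem follows by induction. From the literature we use only the defining relations of $\D$.

Several ideas have earlier sources. Simplifying after each new crossing is the strategy of Bar-Natan \cite{BN}, and it is the usual way to treat the powers of a single $F_s$ (see \cite[Exercise 19.29]{EMTW}). Our inductive step can be viewed as a Gaussian elimination in his sense, arranged so that no new differential has to be computed. The projection was suggested by the normalization of simplicial chain complexes \cite{EM}, since $\mu$ is the cokernel of the comultiplication. Hogancamp \cite[\S 4]{Hog} develops such a normalization for the bar complex of a counital object in a monoidal category. In topology, identifying the faces of a simplex which spell the same subword gives the scrambled simplices of Kozlov \cite{Koz}.

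\section{The diagrammatic Hecke category}

We recall the part of the presentation of $\D$ that we use, and carry out one computation in it.

\subsection{Words and realizations}
A \emph{word} $\ux$ is a finite sequence of elements of $S$, and $\ell(\ux)$ is its length. The notation $s^k$ always stands for the word with $k$ letters $s$. We write $\ux\preceq\uw$, and call $\ux$ a \emph{subword} of $\uw$, if deleting some letters of $\uw$ produces $\ux$. The positions of the deleted letters are not recorded. A \emph{run} of a word is a maximal nonempty block of consecutive equal letters.

As in \cite{Mal}, we fix a commutative ring $\Bbbk$ and a balanced realization $\hh$ of $(W,S)$ over $\Bbbk$ satisfying Demazure surjectivity \cite[\S 3]{EW}. Thus we have roots $\alpha_s\in\hh^*$ and coroots $\alpha_s^\vee\in\hh$ with $\langle\alpha_s,\alpha_s^\vee\rangle=2$, an action $s(f)=f-\langle f,\alpha_s^\vee\rangle\alpha_s$ on $\hh^*$, and elements $\delta_s\in\hh^*$ with $\langle\delta_s,\alpha_s^\vee\rangle=1$.

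\subsection{Generators and relations}
The category $\D$ is additive, $\Bbbk$-linear and monoidal, with unit $\un$ and a grading shift $(1)$. A diagram of degree $k$ gives a morphism $X\to Y(k)$, and we use the same name for all its shifts. For $\ux=t_1\dots t_r$ put $B_{\ux}=B_{t_1}\cdots B_{t_r}$, where juxtaposition of objects means tensor product. Juxtaposition of morphisms means composition.

Each $f\in\hh^*$ gives a morphism $\un\to\un(2)$. For each $s\in S$ there are morphisms
\begin{align*}
\eps&=\dg{\draw(0,0)--(0,1);\fill(0,1)circle(1.5pt);}:B_s\to\un(1),&
\mu&=\dg{\draw(-.8,0)--(0,1)--(.8,0);\draw(0,1)--(0,2);}:B_sB_s\to B_s(-1),\\
\eta&=\dg{\draw(0,2)--(0,1);\fill(0,1)circle(1.5pt);}:\un\to B_s(1),&
\Delta&=\dg{\draw(-.8,2)--(0,1)--(.8,2);\draw(0,1)--(0,0);}:B_s(1)\to B_sB_s.
\end{align*}
Writing $1$ for $\id_{B_s}$, the associativity, unit, needle and sliding relations of \cite[\S 5]{EW} read:
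\begin{gather}
\mu(\mu\otimes1)=\mu(1\otimes\mu),\quad
(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta,\quad
\Delta\mu=(1\otimes\mu)(\Delta\otimes1),\label{eq_ass}\\
\mu(\eta\otimes1)=\mu(1\otimes\eta)=1=(\eps\otimes1)\Delta=(1\otimes\eps)\Delta,\label{eq_unit}\\
\eps\mu\Delta=0,\label{eq_needle}\\
1\otimes f=s(f)\otimes1+\langle f,\alpha_s^\vee\rangle\,\eta\eps\qquad(f\in\hh^*).\label{eq_slide}
\end{gather}
The other generators and relations will play no role. Note that \eqref{eq_ass}--\eqref{eq_needle} give
\begin{equation}\label{eq_bigon}
\mu\Delta=(1\otimes\eps)\Delta\mu\Delta=(1\otimes\eps\mu\Delta)\Delta=0.
\end{equation}

\subsection{A computation on two strands}
Define $\theta:B_s\to B_s(2)$ by
\[
\theta:=\delta_s\otimes1-1\otimes\delta_s=\alpha_s\otimes1-\eta\eps,
\]
the two expressions being equal by \eqref{eq_slide}. The second part of the next lemma is a form of the familiar decomposition of $B_sB_s$ (compare \cite[\S 5]{EW}).

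\begin{lem}\label{lem_two}
Let $s\in S$.
\begin{enumerate}
\item We have $\theta\mu=\eps\otimes1-1\otimes\eps$.
\item The morphism $(\mu,\,1\otimes\eps):B_sB_s\to B_s(-1)\oplus B_s(1)$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Sliding $\delta_s$ across two strands by \eqref{eq_slide} gives
\[
1\otimes1\otimes\delta_s
=1\otimes s(\delta_s)\otimes1+1\otimes\eta\eps
=\delta_s\otimes1\otimes1-\eta\eps\otimes1+1\otimes\eta\eps.
\]
Composing with $\mu$ and using \eqref{eq_unit}, we get (\textit{i}).

Let $\iota:=(1\otimes\theta)\Delta$. By \eqref{eq_ass}, (\textit{i}) and \eqref{eq_unit},
\[
\iota\mu=(1\otimes\theta\mu)(\Delta\otimes1)=\id_{B_sB_s}-\Delta(1\otimes\eps),
\]
so $(\iota\ \ \Delta)$ is a left inverse of the morphism in (\textit{ii}). We already know that $\mu\Delta=0$ and $(1\otimes\eps)\Delta=1$. Hence the last display gives $\mu\iota\mu=\mu$ and $(1\otimes\eps)\iota\mu=0$. As $\mu$ has a right inverse, $\mu\iota=1$ and $(1\otimes\eps)\iota=0$. So $(\iota\ \ \Delta)$ is also a right inverse.
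\end{proof}

\section{Rouquier complexes}

In this section we define the complexes to be compared and state the theorem.

\subsection{Standard representatives}
The differential of a tensor product $A^\bullet\otimes B^\bullet$ of complexes is $d_A\otimes\id+(-1)^i\id\otimes d_B$ on $A^i\otimes B^j$. The complex $F_s$ lies in cohomological degrees $0$ and $1$.

Let $\uw=s_1\dots s_n$. For $\boi\in\{0,1\}^n$, let $\uw_{\boi}$ be the subword selected by the 1's of $\boi$. Then $F^q_{\uw}$ is the sum of the objects $B_{\uw_{\boi}}(q)$ over the sequences $\boi$ with $q$ zeros. A component of the differential changes one 1 into a 0. It applies $\eps$ to the corresponding strand, with the sign $(-1)^a$, where $a$ counts the 0's to the left of that position.

\subsection{Sign convention}
Let $F_{s,j}$ be $F_s$ with its differential multiplied by $(-1)^j$, and put
\[
E^\bullet_{\uw}:=F_{s_1,0}\otimes F_{s_2,1}\otimes\dots\otimes F_{s_n,n-1}.
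\]
Since $F_{s,j}\cong F_s$, we have $E^\bullet_{\uw}\cong F^\bullet_{\uw}$. The description above applies to $E^\bullet_{\uw}$, with $a$ now counting the 1's to the left. So $E^\bullet_{\uw}$ is the twisted representative of \cite{Mal}, whose signs come from Elias \cite[\S 4.7]{Eli}.

\subsection{Reduced representatives}\label{subs_reduced}
The following definitions are those of \cite{Mal}. If $\ux$ has runs $\ux_1,\dots,\ux_r$, in this order, set
\[
C_{\ux}:=C_{\ux_1}\cdots C_{\ux_r},\qquad\text{where}\quad C_{s^{k+1}}:=B_s(-k)\quad(k\ge0).
\]
In particular $C_\emptyset=\un$. Let
\[
R^q_{\uw}:=\bigoplus_{\ux\preceq\uw,\ \ell(\ux)=\ell(\uw)-q}C_{\ux}(q).
\]
Define $d_{s,k}:C_{s^{k+1}}\to C_{s^k}(1)$ by
\[
d_{s,k}:=\begin{cases}
\eps&\text{if $k=0$,}\\
\theta&\text{if $k$ is odd,}\\
\eta\eps&\text{if $k>0$ is even.}
\end{cases}
\]
The map $d:R^q_{\uw}\to R^{q+1}_{\uw}$ has one component leaving $C_{\ux}$ for each run of $\ux$. If $\ux=\uy\,s^{k+1}\uz$, where $s^{k+1}$ is the run in question, this component goes to $C_{\uy s^k\uz}$ and equals
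\begin{equation}\label{eq_defd}
(-1)^{\ell(\uy)}\id_{C_{\uy}}\otimes\, d_{s,k}\otimes\id_{C_{\uz}},
\end{equation}
with one exception. When $k=0$ and the last letter of $\uy$ is the first letter of $\uz$, the map \eqref{eq_defd} is followed by $\mu$ on the two strands which have become adjacent.

\begin{thm}\label{thm_main}
For every word $\uw$, the pair $(R^\bullet_{\uw},d)$ is a complex, and there is an isomorphism of complexes
\[
E^\bullet_{\uw}\cong R^\bullet_{\uw}\oplus L^\bullet_{\uw}
\]
with $L^\bullet_{\uw}$ contractible. Hence $R^\bullet_{\uw}$ is a summand of $E^\bullet_{\uw}\cong F^\bullet_{\uw}$ whose inclusion and projection are mutually inverse homotopy equivalences. The projection $p_{\uw}:E^\bullet_{\uw}\to R^\bullet_{\uw}$ sends each summand $B_{\uw_{\boi}}$ to $C_{\uw_{\boi}}$ by iterating $\mu$ on every run.
\end{thm}

The proof occupies the two remaining sections. From now on we omit shifts when they are determined by the context.

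\section{The merging product}

Our tool is a product on the objects $C_{\ux}$. It absorbs the exception in the definition of $d$.

\subsection{Definition of the product}
For words $\ux,\uy$, define
\[
m_{\ux,\uy}:C_{\ux}C_{\uy}\to C_{\ux\uy}
\]
as follows. If the last letter of $\ux$ is the first letter of $\uy$, apply $\mu$ to the last strand of $C_{\ux}$ and the first strand of $C_{\uy}$. Otherwise source and target coincide, and we take the identity. This product is associative:
\[
m_{\ux\uy,\uz}(m_{\ux,\uy}\otimes\id)=m_{\ux,\uy\uz}(\id\otimes\, m_{\uy,\uz}).
\]
Indeed, both sides are $m_{\ux,\uz}$ if $\uy$ is empty. Otherwise they merge the same pairs of strands, of which there are at most two. Merges of disjoint pairs commute, and for overlapping pairs we use the associativity of $\mu$.

Let $C$ be the formal direct sum of all the $C_{\ux}$. A morphism $f:X\to C$ means a family of morphisms $f^{\ux}:X\to C_{\ux}$, almost all zero. Given also $g:Y\to C$, put
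\[
f*g:=\sum_{\ux,\uy}m_{\ux,\uy}(f^{\ux}\otimes g^{\uy}):XY\to C.
\]
The operation $*$ is bilinear and associative, and $(f*g)(a\otimes b)=(fa)*(gb)$.

\subsection{The Leibniz rule}
Let $e_{\ux}:C_{\ux}\to C$ be the inclusion. Let $d_{\ux}:C_{\ux}\to C$ be the sum of the components of $d$ leaving $C_{\ux}$, which do not depend on $\uw$. If $\ux$ has runs $\ux_1,\dots,\ux_r$, then $e_{\ux}=e_{\ux_1}*\dots*e_{\ux_r}$, and the definition of $d$, exception included, says precisely that
\[
d_{\ux}=\sum_{i=1}^r(-1)^{\ell(\ux_1\dots\ux_{i-1})}\,
e_{\ux_1}*\dots*d_{\ux_i}*\dots*e_{\ux_r}.
\]
In particular, if $\uy$ does not end in $s$ and $k\ge0$, then
\begin{equation}\label{eq_lastrun}
e_{\uy s^k}=e_{\uy}*e_{s^k},\qquad
d_{\uy s^k}=d_{\uy}*e_{s^k}+(-1)^{\ell(\uy)}e_{\uy}*d_{s^k}.
\end{equation}

\begin{lem}\label{lem_leibniz}
For every word $\ux$ and every $s\in S$, we have
\[
d_{\ux s}\,m_{\ux,s}=d_{\ux}*e_s+(-1)^{\ell(\ux)}e_{\ux}*d_s.
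\]
\end{lem}

\begin{proof}
First let $\ux=s^k$. For $k=0$ both sides are $\eps$. For $k>0$ all three terms are morphisms from $B_sB_s$ to $C_{s^k}$. We have $e_{s^k}*d_s=1\otimes\eps$, and the relations $\mu(\eta\eps\otimes1)=\eps\otimes1$ and $\theta+\eta\eps=\alpha_s\otimes1$ give the two other terms:
\[
\begin{array}{c|c|c}
 & d_{s^{k+1}}\,m_{s^k,s} & d_{s^k}*e_s\\[2pt] \hline
k\text{ odd} & \theta\mu & \eps\otimes1\\
k\text{ even} & \alpha_s\otimes\mu-\theta\mu & \alpha_s\otimes\mu-\eps\otimes1
\end{array}
\]
By Lemma \ref{lem_two}(\textit{i}), their difference is $(-1)^k\,1\otimes\eps$, as required.

In general write $\ux=\uy s^k$, with $k\ge0$ and $\uy$ not ending in $s$. Then $m_{\ux,s}=\id_{C_{\uy}}\otimes\, m_{s^k,s}$. Using \eqref{eq_lastrun}, the case just treated, and \eqref{eq_lastrun} again, we find
\begin{align*}
d_{\ux s}\,m_{\ux,s}
&=d_{\uy}*e_{s^k}*e_s+(-1)^{\ell(\uy)}e_{\uy}*\big(d_{s^{k+1}}\,m_{s^k,s}\big)\\
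&=d_{\uy}*e_{s^k}*e_s+(-1)^{\ell(\uy)}e_{\uy}*\big(d_{s^k}*e_s+(-1)^ke_{s^k}*d_s\big)\\
&=d_{\ux}*e_s+(-1)^{\ell(\ux)}e_{\ux}*d_s.\qedhere
\end{align*}
\end{proof}

\section{Reducing Rouquier complexes}

We now use the product to pass from a word $\uw$ to the word $\uw s$.

\subsection{Adding one letter}
Let $\uw$ be a word of length $n$ for which $R^\bullet_{\uw}$ is a complex, and let $s\in S$. Consider the complex $T:=R^\bullet_{\uw}\otimes F_{s,n}$. As a graded object,
\[
T=T'\oplus T'',\qquad
T'=\bigoplus_{\ux\preceq\uw}C_{\ux}B_s,\qquad
T''=\bigoplus_{\ux\preceq\uw}C_{\ux}.
\]
Its differential $D$ is $d$ on $T''$. On $C_{\ux}B_s$ it has the component $d\otimes1$ towards $T'$ and the component $(-1)^{\ell(\ux)}\id\otimes\,\eps$ towards $T''$. Define
\[
m:T\to R^\bullet_{\uw s}
\]
to be $m_{\ux,s}:C_{\ux}B_s\to C_{\ux s}$ on $T'$ and $\id:C_{\ux}\to C_{\ux}$ on $T''$. On both source and target, the cohomological degree and the shift equal $n-\ell(\ux)$ in the first case and $n+1-\ell(\ux)$ in the second. So $m$ is a morphism of graded objects.

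\begin{pro}\label{pro_step}
The pair $(R^\bullet_{\uw s},d)$ is a complex, and $m$ is the first component of an isomorphism of complexes $T\to R^\bullet_{\uw s}\oplus K$ with $K$ contractible.
\end{pro}

\begin{proof}
We have $dm=mD$: this is clear on $T''$, and on $T'$ it is Lemma \ref{lem_leibniz}.

Split the graded object $T''$ as $M\oplus N$, where $N$ collects the $C_{\ux}$ with $\ux$ ending in $s$ and $M$ collects the others. Let $\pi:T\to N$ be the projection of graded objects. Put $K:=N\oplus N[1]$, that is $K^q=N^q\oplus N^{q+1}$, with differential $d_K(a,b)=(b,0)$. The homotopy $(a,b)\mapsto(0,a)$ contracts $K$. As $D^2=0$, the map $(\pi,\pi D):T\to K$ is a chain map. Therefore
\[
\Phi:=(m,\pi,\pi D):T\to R^\bullet_{\uw s}\oplus N\oplus N[1]
\]
satisfies $\Phi D=(d\oplus d_K)\Phi$. It remains to show that $\Phi$ is an isomorphism of graded objects, since this also forces $d^2=0$.

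A subword of $\uw s$ ending in $s$ is $\ux s$ for a unique $\ux\preceq\uw$, and every $\ux\preceq\uw$ occurs. The other subwords of $\uw s$ are the subwords of $\uw$ not ending in $s$. So the target of $\Phi$ is $U'\oplus U''$, where
\[
U'=\Big(\bigoplus_{\ux\preceq\uw}C_{\ux s}\Big)\oplus N[1],\qquad U''=M\oplus N.
\]
The component $T'\to U''$ of $\Phi$ vanishes, because $m$ sends $T'$ to the summands $C_{\ux s}$ and $\pi$ kills $T'$. The component $T''\to U''$ is the identity, given by $m$ on $M$ and by $\pi$ on $N$. Hence $\Phi$ has the form
\[
\begin{pmatrix}\Phi'&\Psi\\0&\id\end{pmatrix}:T'\oplus T''\to U'\oplus U''.
\]
Finally, $\Phi'$ is the direct sum over $\ux\preceq\uw$ of the morphisms
\begin{align*}
\id&:C_{\ux}B_s\to C_{\ux s}&&\text{if $\ux$ does not end in $s$,}\\
\id\otimes\big(\mu,\,(-1)^{\ell(\ux)}1\otimes\eps\big)&:C_{\ux}B_s\to C_{\ux s}\oplus C_{\ux}(1)&&\text{if $\ux$ ends in $s$.}
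\end{align*}
By Lemma \ref{lem_two}(\textit{ii}) it is invertible, and so is $\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
We argue by induction on the length. For the empty word both complexes are $\un$. If the theorem holds for a word $\uw$ of length $n$, then Proposition \ref{pro_step} shows that $R^\bullet_{\uw s}$ is a complex and that
\[
E^\bullet_{\uw s}=E^\bullet_{\uw}\otimes F_{s,n}
\cong T\oplus(L^\bullet_{\uw}\otimes F_{s,n})
\cong R^\bullet_{\uw s}\oplus K\oplus(L^\bullet_{\uw}\otimes F_{s,n}).
\]
The last two summands are contractible, and we let $L^\bullet_{\uw s}$ be their sum. The resulting projection is $p_{\uw s}=m(p_{\uw}\otimes\id)$, which again iterates $\mu$ on every run. If $i$ is the resulting inclusion, then $p_{\uw s}\,i=\id$, while $\id-i\,p_{\uw s}$ factors through $L^\bullet_{\uw s}$ and is therefore null-homotopic.\qed

\begin{rmk}
The analogue for negative words, also noted in \cite{Mal}, follows formally. Reflecting diagrams in a horizontal line is a contravariant monoidal equivalence of $\D$ which reverses shifts. It takes $F_s$ to $F_s^{-1}=\big(\un(-1)\xrightarrow{\eta}B_s\big)$, and we apply it to the isomorphism of Theorem \ref{thm_main}.
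\end{rmk}

\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. \textbf{58} (1953), 55--106.

\bibitem{Eli} B.~Elias, \emph{Gaitsgory's central sheaves via the diagrammatic Hecke category}, arXiv:1811.06188.

\bibitem{EMTW} B.~Elias, S.~Makisumi, U.~Thiel and G.~Williamson, \emph{Introduction to Soergel bimodules}, RSME Springer Series 5, Springer, 2020.

\bibitem{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016), 295--374.

\bibitem{For} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{Hog} M.~Hogancamp, \emph{Constructing categorical idempotents}, arXiv:2002.08905.

\bibitem{Kho} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.

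\bibitem{Koz} D.~N.~Kozlov, \emph{Topology of scrambled simplices}, arXiv:1609.00505.

\bibitem{MalWak} L.~Maltoni, \emph{Infinite dihedral Wakimoto sheaves}, arXiv:2303.16858.

\bibitem{Mal} L.~Maltoni, \emph{Reducing Rouquier complexes}, arXiv:2212.00691.

\bibitem{Rou} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem{Sko} E.~Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. \textbf{358} (2006), 115--129.

\end{thebibliography}
\end{document}
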